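\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\pl}{\partial}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The sharp rate of convergence in Newton's problem of minimal resistance with single impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body of height $M$ standing on a plane domain $\Om$ is exposed to a vertical flow of particles, each of which may hit it only once. For convex $\Om$, Plakhov \cite{P} found the infimum $\phi(\Om,M)$ of the resistance. We determine how fast it can be approached. Among bodies with $N$ flat faces, and also among all bodies whose front surface has area at most $N$, the least resistance exceeds $\phi(\Om,M)$ by a quantity of exact order $1/\log N$. We extend the formula for the infimum to nonconvex cross sections of any dimension $n\ge2$, with the error $O((\log N)^{-(n-1)})$ in the Lipschitz case. For $n\ge3$ this order is optimal if the conjectured volume bound for Kakeya sets holds. Finally, we show that the resistance of continuous profiles stays a positive distance above $\phi(\Om,M)$.
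\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 49Q10, 49K30, 28A75}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} Newton's problem, single impact condition, Kakeya and Nikodym sets, rate of convergence.}
\end{quote}

\section{Introduction}

{\bf 1.1.} In Newton's model of a rarefied medium \cite{N}, a body is hit by a parallel flow of independent particles, which bounce off it elastically. If no particle hits the body twice, the resistance is given by an explicit integral over the cross section. Convex bodies have this property, and most of the literature is devoted to them; see the survey \cite{B}.

Buttazzo, Ferone and Kawohl \cite{BFK} proposed to minimize the resistance over all profiles with single impacts, and gave a lower bound for it. Radial profiles and the existence of minimizers were studied in \cite{CL1,CL2}, and semiconcave profiles in \cite{MMOP}. Plakhov \cite{P} proved that the bound of \cite{BFK} is the true infimum when the cross section is a convex plane domain. His proof uses a construction of Besicovitch type, which he had introduced for the related problem of hollows \cite{P2}; for hollows in other dimensions see \cite{AP}.

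The nearly optimal bodies of \cite{P} are extremely intricate, and no rate of convergence is given there. The purpose of this paper is to find out how intricate such bodies have to be. It turns out that, to come within $\ve$ of the infimum, a number of faces or a surface area exponential in $1/\ve$ is both necessary and sufficient.

\vspace{2mm}
{\bf 1.2.} Let $n\ge2$ and $M>0$, and let $\Om\subset\R^n$ be a nonempty bounded open set which is the interior of its closure. The physical case is $n=2$. Put $d(x)=\dist(x,\R^n\setminus\Om)$. A function $u:\bar\Om\to[0,M]$ defines the body $\{(x,z):x\in\bar\Om,\ 0\le z\le u(x)\}$, and the flow moves in the direction of decreasing $z$.

A point of $\Om$ is {\it regular} if $u$ is $C^1$ near it. We call $u$ {\it piecewise smooth} if the remaining points form a set of locally finite $(n-1)$-dimensional Hausdorff measure in $\Om$. As in \cite{P}, jumps of $u$ (vertical walls) are allowed. The particle that falls at a regular point $x$ continues along the ray
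$$
x_t=x-t\nabla u(x),\qquad z_t=u(x)+\tfrac t2\,(1-|\nabla u(x)|^2),\qquad t>0 .
$$

\begin{definition}\label{d_sic}
The {\it single impact condition} (SIC) holds at $x$ if, for all $t>0$,

(i) $z_t\ge u(x_t)$ whenever $x_t\in\bar\Om$ and $z_t\ge0$;

(ii) $x_t\notin\Om$ whenever $z_t=0$.

\noindent The class $S_{\Om,M}$ consists of the piecewise smooth functions $u:\bar\Om\to[0,M]$ for which SIC holds at every regular point.
\end{definition}

\begin{remark}
In words, the reflected particle neither enters the body nor crosses its base. For convex $\Om$ this is equivalent to the condition in \cite{P}, which asks that $z_t\ge u(x_t)$ whenever $x_t\in\bar\Om$. For nonconvex $\Om$ it matters that our body ends at the level $z=0$.
\end{remark}

The resistance and its lower bound from \cite{BFK} are
$$
F(u)=\int_\Om\frac{dx}{1+|\nabla u|^2},\qquad
\phi(\Om,M)=\int_\Om g(d(x))\,dx,
$$
where $g(r)=\frac12\big(1-M/\sqrt{M^2+r^2}\big)$. We recall the proof of the bound, since we shall need it pointwise. Let $\sigma(x)=(|\nabla u|^2-1)/(2|\nabla u|)$ if $|\nabla u(x)|>1$, and $\sigma(x)=0$ otherwise. If $\sigma>0$, the reflected ray descends with slope $\sigma$ and reaches $z=0$ at the horizontal distance $u(x)/\sigma$. By (ii) this distance is at least $d(x)$. Hence, with the decreasing function $G(\sigma)=\frac12(1-\sigma/\sqrt{1+\sigma^2})$,
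\begin{equation}\label{pointwise}
\sigma(x)\le\frac{u(x)}{d(x)},\qquad
\frac1{1+|\nabla u(x)|^2}\ge G(\sigma(x))\ge G\Big(\frac M{d(x)}\Big)=g(d(x)).
\end{equation}
Thus $F\ge\phi(\Om,M)$ on $S_{\Om,M}$.

We measure the complexity of a body in two ways.

\begin{definition}
A function $u\in S_{\Om,M}$ belongs to $P^N_{\Om,M}$ if there are at most $N$ disjoint open convex polytopes $P_i$, with closures covering $\Om$, such that $u$ coincides with an affine function on each $P_i\cap\Om$.

For $u\in S_{\Om,M}$ we denote by $A(u)=\int_\Om\sqrt{1+|Du|^2}$ the area of the graph of $u$ over $\Om$, vertical walls included. It is understood in the sense of $BV$, and is infinite if $u\notin BV(\Om)$.
\end{definition}

\begin{problem}\label{prob}
Find the order of decay, as $N\to\infty$, of
\begin{align*}
\EE(N)&=\inf\{F(u):u\in P^N_{\Om,M}\}-\phi(\Om,M),\\
\EE^*(N)&=\inf\{F(u):u\in S_{\Om,M},\ A(u)\le N\}-\phi(\Om,M).
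\end{align*}
\end{problem}

Throughout, $c$ and $C$ denote positive constants that depend only on $n$, $\Om$ and $M$. For the upper estimates of the rate we assume the following {\it exterior condition}:
\begin{itemize}
\item[(EC)] there is $c_0>0$ such that every ball of radius $\ve\le1$ centered on $\pl\Om$ contains a closed ball of radius $c_0\ve$ disjoint from $\bar\Om$.
\end{itemize}
All convex domains and all Lipschitz domains satisfy it.

\begin{theorem}\label{t1}
For all $n\ge2$ and all $\Om$ one has $\EE(N)\to0$; in particular, $\inf_{S_{\Om,M}}F=\phi(\Om,M)$. If $\Om$ satisfies {\rm(EC)}, then for large $N$
$$
\EE(N)\le\frac{C}{(\log N)^{n-1}} .
$$
\end{theorem}

In the physical dimension Problem \ref{prob} has a complete answer.

\begin{theorem}\label{t2}
Let $n=2$. Every $u\in S_{\Om,M}$ satisfies
\begin{equation}\label{area}
F(u)\ge\phi(\Om,M)+\frac{c}{\log(2+A(u))}.
\end{equation}
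If $\Om$ satisfies {\rm(EC)}, then for large $N$
$$
\frac c{\log N}\le\EE(N)\le\frac C{\log N},\qquad
\frac c{\log N}\le\EE^*(N)\le\frac C{\log N}.
$$
\end{theorem}

A {\it Kakeya set} is a subset of $\R^n$ that contains a unit segment in every direction. Let $\kappa_n(\del)$ be the infimum of the measures of the $\del$-neighborhoods of Kakeya sets.

\begin{theorem}\label{t3}
For all $n\ge2$, all $\Om$ and large $N$,
$$
\EE(N)\ge c\,\kappa_n(N^{-2})-C/N .
$$
\end{theorem}

\begin{theorem}\label{t4}
Let $u:\bar\Om\to[0,M]$ be locally Lipschitz in $\Om$ and satisfy SIC at almost every point. Then $F(u)\ge\phi(\Om,M)+c$. The same is true for every $u\in S_{\Om,M}$ that is continuous in $\Om$.
\end{theorem}

Thus vertical walls are indispensable, both in Theorem \ref{t1} and in \cite{P}.

\vspace{2mm}
{\bf 1.3.} Let us compare these statements with what is known about $\kappa_n$. The proof of Theorem \ref{t2} uses C\'ordoba's estimate \cite{Co}
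\begin{equation}\label{cordoba}
\kappa_2(\del)\ge\frac c{\log(1/\del)},\qquad 0<\del\le\tfrac12 ,
\end{equation}
which is sharp by Keich \cite{K}. Wang and Zahl \cite{WZ} proved that $\kappa_3(\del)\ge c_\ve\del^\ve$ for every $\ve>0$. So for $n=3$ Theorem \ref{t3} shows that $\EE(N)$ decays more slowly than any power of $N$. The same follows in any dimension in which such a bound for $\kappa_n$ holds. (A proof of the Kakeya conjecture in all dimensions has been announced, see the introduction of \cite{Ku}; we do not rely on it.)

Fern\'andez-Delgado and de la Salle \cite{FS} and Altaf \cite{Al} showed that $\kappa_n(\del)\le C(\log(1/\del))^{-(n-1)}$, and this order is conjectured to be exact \cite{FS}. Under that conjecture Theorems \ref{t1} and \ref{t3} match in every dimension. We do not prove the matching lower bound for $n\ge3$ unconditionally. Nor do we find the best constants in Theorem \ref{t2}, or the infimum for continuous profiles.

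From \cite{P} we take two ideas: a parabolic mirror sends particles along a narrow valley to a point just outside $\Om$, and the lower envelope of such mirrors satisfies SIC. The sharp rate needs two changes. First, a valley does not begin with a flat floor. The mirror continues into it, so that a point at distance $\tau$ from the top of a mirror costs only $O(\tau)$. Second, particles that start at different distances from the boundary share the same valleys, at all scales at once. This is the content of Lemma \ref{l_tubes}.

Theorem \ref{t1} is proved in Section 2, and Theorems \ref{t2}--\ref{t4} in Section 3.

\section{Proof of Theorem \ref{t1}}

\subsection{The basic construction}

Put $D_0=\operatorname{diam}\Om+2$ and $C_0=(1+2D_0/M)D_0$. We begin with a polygonal version of the parabolic mirror in the $(r,z)$-plane.

\begin{lemma}\label{l_prof}
Let $0<D\le D_0$ and $0<\eta\le1$. There is a lower semicontinuous function $h:(-\infty,D]\to[0,M]$, affine on each of at most $2+1/\eta$ intervals that partition its domain, such that at each interior point $r$ of these intervals the following hold.

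{\rm(a)} Either $h=0$ near $r$, or $h'(r)>1$ and the particle reflected at $(r,h(r))$ stays on or above the graph of $h$ until it reaches $z=0$ at a point of $[-C_0\eta,0]$.

{\rm(b)} $\displaystyle\frac1{1+h'(r)^2}\le g(D)+C\Big(\frac{D-r}D+\eta\Big)$.
\end{lemma}

\begin{proof}
Let $p=\sqrt{D^2+M^2}-M$, $\psi(r)=(r^2-p^2)/(2p)$ and $r_0=\sqrt{p^2+pM}$. Then $p\le D$, $D^2=p^2+2pM$, and
$$
\psi(D)=M,\qquad\psi(r_0)=\frac M2,\qquad r_0^2\ge\frac{D^2}2,\qquad \frac{p^2}{p^2+D^2}=g(D).
$$
Divide $[r_0,D]$ into $\lceil1/\eta\rceil$ equal parts by points $r_0<r_1<\dots$, and put $k_j=\psi'(r_j)=r_j/p>1$. Define $h=0$ on $(-\infty,r_0]$ and
$$
h(r)=\psi(r_j)+k_j(r-r_j)\quad\text{on }(r_j,r_{j+1}].
$$
By convexity $h\le\psi$ on $(r_0,D]$, and all jumps of $h$ are upward. Hence $h$ is lower semicontinuous and $0\le h\le M$.

Let $r_j<r<r_{j+1}$. The reflected ray goes to the left and has the slope $q_j=(k_j^2-1)/(2k_j)=\psi(r_j)/r_j<k_j$. So it lies above $h$ over $[r_j,r]$. Its height over a point $r'$ is
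$$
q_jr'+(k_j-q_j)(r-r_j)\ge q_jr'.
$$
Since $\psi(r')/r'$ increases, we have $q_jr'\ge h(r')$ for $0\le r'\le r_j$. The ray reaches $z=0$ at $r'=-(k_j/q_j-1)(r-r_j)$. Here $r-r_j\le\eta D_0$ and $k_j/q_j=2+p/\psi(r_j)\le2+2D_0/M$. This proves (a).

At the same point $r$,
$$
\frac1{1+k_j^2}=\frac{p^2}{p^2+r_j^2}\le\frac{D^2}{r_j^2}\,g(D)\le g(D)+2\,\frac{D-r_j}D ,
$$
which gives (b). For $r<r_0$, (b) holds because
$$
\frac{D-r}D\ge\frac{D^2-r_0^2}{2D^2}=\frac M{2(p+2M)}\ge c. \qedhere
$$
\end{proof}

\begin{definition}\label{d_trench}
Let $0<\rho\le1$. A {\it $\rho$-trench} is a compact convex polytope $T\subset\R^n$ with at most $2n$ facets, together with a unit vector $v_T$, an affine function $r_T$ with $\nabla r_T=-v_T$, and a number $D_T\in(0,D_0]$, such that

(i) $-\rho/8\le r_T\le D_T$ on $T$;

(ii) if $x\in T$, then $x+\tau v_T\in T$ for $0\le\tau\le r_T(x)+\rho/8$;

(iii) $T\cap\{r_T\le0\}$ is disjoint from $\bar\Om$.

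\noindent Its {\it elementary function} is $u_T=h\circ r_T:T\to[0,M]$, where $h$ is given by Lemma \ref{l_prof} with $D=D_T$ and $\eta=\rho/(8C_0)$.
\end{definition}

\begin{lemma}\label{l_min}
Suppose that $H$ $\rho$-trenches cover $\bar\Om$, and let $u(x)=\min_{T\ni x}u_T(x)$. Then $u\in P^N_{\Om,M}$ with $N\le(CH/\rho)^{2n}$. Almost every $x\in\Om$ has a neighborhood in which $u$ coincides with one of the $u_T$.
\end{lemma}

\begin{proof}
The functions $u_T$ have at most $CH/\rho$ affine pieces in total. Draw the hyperplanes that bound these pieces, and those on which two of the corresponding affine functions are equal. They cut a large cube containing $\bar\Om$ into at most $(CH/\rho)^{2n}$ open convex cells. On the part of $\Om$ in any one cell, $u$ coincides with a single affine piece of some $u_T$.

Consider a particle that falls in such a cell. If the piece is horizontal, the particle goes back vertically. Otherwise its projection moves in the direction $v_T$. By Lemma \ref{l_prof}(a) and Definition \ref{d_trench}, the projection stays in $T$ until the particle reaches $z=0$. During this time the height is at least $u_T\ge u$, and the level $z=0$ is reached in $T\cap\{r_T\le0\}$, which is outside $\bar\Om$. So SIC holds inside the cells. It follows at the other regular points by passing to the limit, since the trenches are closed and the $u_T$ are lower semicontinuous.
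\end{proof}

The next lemma provides the trenches. Its proof occupies the rest of this section.

\begin{lemma}\label{l_main}
Let $0<\rho\le\ve\le1$, and let $m\ge2$ be an integer. Let $Z$ be a finite set such that the closed balls $\bar B(O,\rho)$, $O\in Z$, are disjoint from $\bar\Om$, and
\begin{equation}\label{Z}
\dist(x,Z)\le d(x)+\ve\quad\text{for all }x\in\bar\Om .
\end{equation}
Then there is a family of $H$ $\rho$-trenches such that

{\rm(A)} the trenches cover $\bar\Om$;

{\rm(B)} $\log H\le C\big(m+\log(\#Z/\rho)\big)$;

{\rm(C)} $\displaystyle\int_\Om\max_{T\ni x}\Big[\frac{D_T-r_T(x)}{D_T}+\big(D_T-d(x)\big)_+\Big]\,dx\le C(\ve+m^{1-n})$.
\end{lemma}

Let us deduce Theorem \ref{t1}. Given $\ve\le1$, choose an $\ve/2$-net in $\pl\Om$ with at most $C\ve^{-n}$ points. Since $\Om$ is the interior of $\bar\Om$, the ball of radius $\ve/2$ about each point of the net contains a closed ball disjoint from $\bar\Om$. Let $Z$ be the set of centers of these closed balls, and let $\rho$ be the least of their radii. Then (\ref{Z}) holds.

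Apply Lemma \ref{l_main} and then Lemma \ref{l_min}. The function $g$ is increasing and Lipschitz, so $g(D_T)\le g(d(x))+C(D_T-d(x))_+$. Lemma \ref{l_prof}(b) and property (C) therefore give a function $u\in P^N_{\Om,M}$ with
$$
F(u)\le\phi(\Om,M)+C(\ve+m^{1-n}),\qquad\log N\le C\big(m+\log(\#Z/\rho)\big).
$$
Since $\ve$ and $m$ are arbitrary, $\EE(N)\to0$. Under (EC) we may take $\rho=c_0\ve/2$. The choice $\ve=m^{1-n}$ then yields $\log N\le Cm$ and $F(u)\le\phi(\Om,M)+Cm^{1-n}$. This proves Theorem \ref{t1}.

\subsection{Proof of Lemma \ref{l_main}}

Write the points of $\R^n$ as $(t,y)$ with $y\in\R^{n-1}$, and let $\|y\|$ be the maximum norm. A {\it tube} is a set
$$
T=\{(t,y):\ t_T\le t\le3,\ \|y-\lambda_T(t)\|\le\del_T\},
$$
where $0\le t_T<1$, $\del_T>0$, and $\lambda_T:\R\to\R^{n-1}$ is affine. We shall use the following lemma, which is proved in Subsection 2.3.

\begin{lemma}\label{l_tubes}
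For every integer $m\ge2$ there is a family of at most $e^{Cm}$ tubes that lie in $[0,3]\times[-2,2]^{n-1}$, cover $[0,1]\times[-1,1]^{n-1}$, and satisfy
$$
\int w\le Cm^{1-n}.
$$
Here $w(t,y)=\max\{t-t_T:\ T\ni(t,y)\}$, and $w=0$ outside the tubes.
\end{lemma}

We first cover $\bar\Om$ by thin boxes aimed at the points of $Z$, and then put copies of this family into the boxes. Let $\theta=c_1\ve\rho/\#Z$, where the small constant $c_1$ is chosen below.

\smallskip
{\it The boxes.} For $O\in Z$, let $V_O$ be the compact set of points of $\bar\Om$ for which $O$ is a nearest point of $Z$. Choose $x_1\in V_O$ farthest from $O$, and delete from $V_O$ all points $x$ with $\angle xOx_1<\theta$. Choose $x_2$ farthest from $O$ in what remains, and so on. The directions from $O$ to the points $x_i$ are $\theta$-separated, so the process stops after at most $C\theta^{1-n}$ steps.

Fix a step $i$ and put $\Lambda=|x_i-O|$, so that $\rho<\Lambda\le D_0-1$. Take orthonormal coordinates $(s,y)$ in which $O=(0,0)$ and $x_i=(\Lambda,0)$. The points deleted at this step lie in the box
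$$
\{0\le s\le\Lambda,\ \|y\|\le\theta\Lambda\}.
$$
Hence the boxes, taken over all $O$ and $i$, cover $\bar\Om$. We claim that
\begin{equation}\label{boxes}
\sum_{\rm boxes}\Lambda\,(\theta\Lambda)^{n-1}\le C .
\end{equation}
For a fixed $O$, the sectors $\{|x-O|\le\Lambda,\ \angle xOx_i<\theta/2\}$ are disjoint apart from their vertex. Each has measure at least $c\Lambda(\theta\Lambda)^{n-1}$ and lies within $C\theta$ of the segment $[O,x_i]$. These segments lie in the Voronoi cell of $O$ intersected with a fixed ball. This set is convex, so its $C\theta$-neighborhood exceeds it in measure by at most $C\theta$. The Voronoi cells have disjoint interiors, so the sum in (\ref{boxes}) is at most $C(1+\theta\,\#Z)\le C$.

By (\ref{Z}) we have $d(x_i)\ge\Lambda-\ve$. Since $d$ is 1-Lipschitz, it follows that
\begin{equation}\label{sd}
s\le d(x)+\ve+|y|\quad\text{for all }x=(s,y)\text{ with }s\le\Lambda .
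\end{equation}

{\it The trenches.} Cut the box into the {\it pieces} $L\le s\le2L$, where $L$ runs through those of the numbers $\Lambda/2,\Lambda/4,\dots$ that exceed $\rho/4$. For each piece, transfer the family of Lemma \ref{l_tubes} by the affine map
$$
(t,y')\mapsto(s,y)=\big((2-t)L,\ \theta\Lambda y'\big).
$$
The tubes become prisms that cover the piece and lie in $\{-L\le s\le2L,\ \|y\|\le2\theta\Lambda\}$. The function $w$ becomes a function $w_L$ with
\begin{equation}\label{wL}
\int w_L\le Cm^{1-n}L(\theta\Lambda)^{n-1}.
\end{equation}

Let $T$ be one of the prisms. It starts at $s=s_T:=(2-t_T)L\in(L,2L]$. Let $v_T$ be the unit vector along $T$ in the direction of decreasing $s$, and put $r_T(x)=\langle O-x,v_T\rangle$. The slopes in Lemma \ref{l_tubes} satisfy $\|\lambda_T'\|\le2$, because each tube stays in $\|y\|\le2$ for a time at least 2. So $v_T$ differs from $(-1,0)$ by at most $C\theta\Lambda/L$, and therefore $|r_T-s|\le C\theta\Lambda$ on $T$. We choose $c_1$ so small that, on all the prisms,
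\begin{equation}\label{gamma}
|y|\le\gamma,\qquad|r_T-s|\le\gamma,\qquad\text{where }\gamma=\ve\rho/8 .
\end{equation}

Put $D_T=s_T+\gamma$, and replace $T$ by $T\cap\{r_T\ge-\rho/8\}$. This cut removes the whole end face $s=-L$, on which $r_T<-\rho/4+\gamma\le-\rho/8$. Hence conditions (i) and (ii) of Definition \ref{d_trench} hold. The points of $T$ with $r_T\le0$ have $|s|\le\rho/4$ and $|y|\le\rho/8$. They lie in $\bar B(O,\rho)$, which gives (iii).

\smallskip
{\it The properties {\rm(A)--(C)}.} The cut removes no point of the piece, since $r_T>0$ there. The part of the box outside the pieces has $s\le\rho/2$ and $|y|\le\rho/8$, so it does not meet $\bar\Om$. This gives (A). There are at most $C\,\#Z\,\theta^{1-n}$ boxes, each with at most $C/\rho$ pieces, and each piece carries at most $e^{Cm}$ trenches. This gives (B).

For $x=(s,y)\in T$ we have $s_T-s\le Lw_L(x)$. By (\ref{sd}) and (\ref{gamma}),
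$$
\frac{D_T-r_T(x)}{D_T}\le\frac{Lw_L(x)+2\gamma}L\le w_L(x)+\ve,\qquad
D_T-d(x)\le Lw_L(x)+2\ve .
$$
So the integrand in (C) is at most $3\ve+C\sum w_L$, where the sum is over all pieces of all boxes. Within one box the numbers $L$ add up to at most $\Lambda$. Thus (C) follows from (\ref{wL}) and (\ref{boxes}). Lemma \ref{l_main} is proved.

\subsection{Proof of Lemma \ref{l_tubes}}

The building block is a variant of the Perron tree, written in binary digits; compare \cite{K}. For $m\ge1$ and $\omega\in\{-1,1\}^m$ put
$$
\mu_\omega(\tau)=\sum_{i=1}^m\omega_i\,2^{-i}c_i(\tau),\qquad c_i(\tau)=1-\frac{m-i}{2m}\,\tau .
$$
Note that $|\mu_\omega(\tau)|\le\max\{1,\tau/2\}$ for $\tau\ge0$.

\begin{lemma}\label{l_block}
{\rm(a)} For $0\le\tau\le1$, the $2^m$ intervals $\mu_\omega(\tau)+[-2^{-m},2^{-m}]$ cover $[-\frac12,\frac12]$.

{\rm(b)} For $\tau\ge2$, the union of the intervals $\mu_\omega(\tau)+[-2^{1-m},2^{1-m}]$ has length at most $4\tau/m$.
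\end{lemma}

\begin{proof}
(a) Here $\frac12\le c_1\le\dots\le c_m=1$. Put $b_k=2^{-m}+\sum_{i>k}2^{-i}c_i$. For $k\ge1$ we have $b_k\ge2^{-k}c_k$, so the two intervals $\pm2^{-k}c_k+[-b_k,b_k]$ cover $[-b_{k-1},b_{k-1}]$. By downward induction on $k$, the intervals in (a) cover $[-b_0,b_0]$, and $b_0\ge\frac12$.

(b) Let $k=\lfloor m(1-2/\tau)\rfloor$. For $i>k$,
$$
0<c_i(\tau)=\frac\tau{2m}\big(i-m(1-2/\tau)\big)\le\frac\tau{2m}(i-k).
$$
Hence the terms with $i>k$ contribute at most $2^{-k}\tau/m$ to $\mu_\omega(\tau)$ in absolute value. The first $k$ terms take at most $2^k$ values. So the length of the union is at most
$$
2^k\Big(2^{1-k}\frac\tau m+2^{2-m}\Big)\le\frac{2\tau}m+4\cdot2^{-2m/\tau}\le\frac{4\tau}m. \qedhere
$$
\end{proof}

Part (a) costs only a factor 2 in total length, while (b) holds for all $\tau\ge2$. This allows us to repeat the block at widely separated scales. In dimension $n$ we use it in each transverse coordinate, as is done for Kakeya sets in \cite{Al}. Set
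$$
K=4^n,\qquad\ell_j=K^{-j},\qquad m_j=\lceil2^{-j}m\rceil,\qquad J=\lceil\log_2m\rceil .
$$

{\it The hierarchy.} A {\it cell of level $j$} will be a set
$$
Q=\{t_Q\le t\le t_Q+\ell_j,\ \|y-\lambda_Q(t)\|\le\del_j\}
$$
with $\lambda_Q$ affine. Its tube is
$$
T(Q)=\{t_Q\le t\le3,\ \|y-\lambda_Q(t)\|\le2\del_j\}.
$$
The only cell of level 0 is $[0,1]\times[-1,1]^{n-1}$, with $\del_0=1$. For $1\le j\le J$ put
$$
a_j=\del_{j-1}\ell_j/8,\qquad\del_j=2^{1-m_j}a_j .
$$
Divide each cell $Q$ of level $j-1$ into $K(8K^j)^{n-1}$ {\it blocks} of the form
$$
\{t'\le t\le t'+\ell_j,\ \|y-\lambda_Q(t)-y'\|\le a_j\},\qquad\|y'\|\le\del_{j-1}.
$$
Each block generates $2^{(n-1)m_j}$ cells $Q'$ of level $j$. They have $t_{Q'}=t'$ and
$$
\lambda_{Q'}(t)=\lambda_Q(t)+y'+2a_j\big(\mu_{\omega^1}(\tau),\dots,\mu_{\omega^{n-1}}(\tau)\big),\qquad\tau=\frac{t-t'}{\ell_j},
$$
where $\omega^1,\dots,\omega^{n-1}\in\{-1,1\}^{m_j}$ are arbitrary. These cells have three properties.

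(1) They cover the block, by Lemma \ref{l_block}(a). The sum of their measures is $2^{n-1}$ times the measure of the block. Consequently, the measures of all blocks of step $j$ add up to $2^{(n-1)j}$.

(2) $T(Q')\subset T(Q)$. Indeed, for $t'\le t\le3$ we have $\tau\le3/\ell_j$, and so
$$
\|\lambda_{Q'}(t)-\lambda_Q(t)\|+2\del_j\le\del_{j-1}+3a_j/\ell_j+2a_j\le2\del_{j-1}.
$$

(3) Take the parts of their tubes on which $2\le\tau\le3K+1$. By Lemma \ref{l_block}(b), the union of these parts has measure at most
$$
\ell_j\int_2^{3K+1}\Big(2a_j\cdot\frac{4\tau}{m_j}\Big)^{n-1}d\tau=Cm_j^{1-n}\,\ell_j(2a_j)^{n-1},
$$
that is, $Cm_j^{1-n}$ times the measure of the block.

Let $V_j$ be the union of the sets in (3) over all blocks of step $j$. By (1) and (3),
\begin{equation}\label{Vj}
|V_j|\le C\,2^{(n-1)j}m_j^{1-n}\le C\,4^{(n-1)j}m^{1-n}.
\end{equation}

{\it The family.} We take the tubes of all cells of level $J$. By (1) and (2) they cover $[0,1]\times[-1,1]^{n-1}$ and lie in $[0,3]\times[-2,2]^{n-1}$. The logarithm of their number is at most
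$$
C\sum_{j=1}^J(j+m_j)\le C(J^2+m)\le Cm .
$$

Suppose that $w=w(t,y)>2\ell_J$, and choose a cell $Q$ of level $J$ with $(t,y)\in T(Q)$ and $w=t-t_Q$. Let $j\ge1$ be the least index with $w>2\ell_j$. Then $w\le3\ell_{j-1}$. Let $Q'$ be the ancestor of $Q$ at level $j$. By (2) we have $(t,y)\in T(Q')$. Since $0\le t_Q-t_{Q'}\le\ell_j$, we also have $2\le(t-t_{Q'})/\ell_j\le3K+1$. Thus $(t,y)\in V_j$. We conclude that
$$
w\le2\ell_J+3\sum_{j=1}^J\ell_{j-1}\mathbf 1_{V_j}.
$$
Integrate over $[0,3]\times[-2,2]^{n-1}$, using (\ref{Vj}) and $\ell_J\le m^{-2n}$:
$$
\int w\le Cm^{-2n}+Cm^{1-n}\sum_{j\ge1}4^{-nj}\,4^{(n-1)j}\le Cm^{1-n}.
$$
Lemma \ref{l_tubes} is proved.

\begin{remark}
Altaf \cite{Al} considers a fixed planar Nikodym set and deletes an initial part of length $\tau$ from each of its segments. She shows that the $\del$-neighborhood of what remains has area at least $c/(\tau\log(1/\del))$, once $\del$ is small enough in terms of the set and of $\tau$. A bound of this form is not integrable in $\tau$. It does not contradict Lemma \ref{l_tubes}, whose family is built anew for each $m$.
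\end{remark}

\section{Proofs of Theorems \ref{t2}, \ref{t3} and \ref{t4}}

\subsection{The Kakeya set of a body}

Let $u\in S_{\Om,M}$ and $E=F(u)-\phi(\Om,M)$. The plan is to show that, when $E$ is small, the projections of many reflected rays lie in a set of small measure. We write $W_\del$ for the open $\del$-neighborhood of a set $W$.

Fix a ball $B=B(x^*,R)\subset\Om$ that touches $\pl\Om$ at a point $x^*+Re$, where $|e|=1$. Take orthonormal coordinates $x=(t,y)$ with the origin at $x^*+Re/2$ and the $t$-axis along $e$. Put
$$
B'=B(0,R/4),\qquad a=\frac R{100n},\qquad X=[-a,a]^n .
$$
On $B'$ we have $R/4\le d\le3R/4$. On $X$ we have $|x|\le0.01R$ and $d\le0.51R$.

By (\ref{pointwise}), $0\le\sigma\le M/d\le4M/R$ on $B'$. On this range $G'\le-c$. Since the integrand of $E$ is nonnegative throughout $\Om$, we obtain
\begin{equation}\label{slope}
\int_{B'}\Big(\frac Md-\sigma\Big)\,dx\le CE .
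\end{equation}
The inequality $\sigma\le u/d$ now gives
\begin{equation}\label{depth}
\int_{B'}(M-u)\,dx\le CE,\qquad|\nabla u|\le C\ \text{ at the regular points of }B'.
\end{equation}

Call a regular point $x\in X$ {\it good} if $\sigma(x)>M/(0.6R)$. At the other regular points of $X$ we have $M/d-\sigma\ge c$. So by (\ref{slope}) the points of $X$ that are not good have measure at most $CE$.

Let $x$ be good, and let $v=-\nabla u(x)/|\nabla u(x)|$. The reflected ray reaches $z=0$ outside $\Om$ at a horizontal distance less than $0.6R$. As $B$ is convex, it follows that $x+0.6Rv\notin B$. This forces $\langle v,e\rangle>1/2$, since otherwise
$$
|x+0.6Rv-x^*|\le0.01R+R\sqrt{0.36+0.25+0.3}<R .
$$

By Fubini's theorem there is $t_0\in[-a,a]$ such that the set $Y$ of those $y$ for which $(t_0,y)$ is good satisfies
\begin{equation}\label{Y}
\big|[-a,a]^{n-1}\setminus Y\big|\le CE .
\end{equation}
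For $y\in Y$, the projection of the ray reflected at $(t_0,y)$ contains a segment
$$
S_y=\{(t_0+\tau,\ y+\tau\xi(y)):\ a\le\tau\le2a\},\qquad|\xi(y)|\le\sqrt3 .
$$
If $n=2$, we delete from $Y$ those $y$ for which $S_y$ meets the singular set of $u$ in positive length. The singular set has finite length in $B'$, so there are at most countably many such $y$, and (\ref{Y}) remains true.

Put $W=\bigcup_{y\in Y}S_y$. Then $W\subset B(0,0.03R)$. Before it passes over $S_y$, the ray has covered a horizontal distance at least $a$ with a slope greater than $M/R$. Hence SIC gives
\begin{equation}\label{low}
u\le M-b\ \text{ on }W,\qquad\text{where }b=aM/R .
\end{equation}

\begin{lemma}\label{l_kak}
For $0<\del\le a$ one has $\kappa_n(\del)\le C(E+|W_\del|)$.
\end{lemma}

\begin{proof}
The measure of the $\del$-neighborhood of a set is comparable to $\del^n$ times the least number of $\del$-balls that cover the set. It therefore grows by at most a constant factor when we apply a Lipschitz map or multiply $\del$ by a constant.

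We use the standard projective map that turns Nikodym configurations into Kakeya ones (see \cite{T}):
$$
\Phi(t_0+\tau,\,y')=(a/\tau,\ y'/\tau).
$$
It is Lipschitz on a fixed convex set containing $W$, and
$$
\Phi(S_y)=\{(s,\ \xi(y)+sy/a):\ \tfrac12\le s\le1\}.
$$
If $y\in[-a,a]^{n-1}$ is at distance less than $\del$ from $Y$, then $\Phi(W)_{C\del}$ contains a segment of length at least $\frac12$ with the direction $(1,y/a)$.

For each of the remaining points $y$ of the cube, take the segment $\{(s,sy/a):\frac12\le s\le1\}$. Choose a maximal $\del$-separated subset of these points. The open balls of radius $\del/2$ about its elements are disjoint and miss $Y$, and a fixed fraction of each lies in the cube. By (\ref{Y}) the subset has at most $CE\del^{1-n}$ elements. So the added segments can be covered by $CE\del^{-n}$ balls of radius $\del$.

We have obtained a set that contains a segment of length at least $\frac12$ in every direction $(1,\omega)$ with $\|\omega\|\le1$. Its $\del$-neighborhood has measure at most $C(E+|W_\del|)$. Dilate it by the factor 2, and take the union of the $n$ copies obtained by permuting the coordinates cyclically. The result is a Kakeya set.
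\end{proof}

\subsection{Theorem \ref{t2}}

Let $n=2$. We may assume that $A=A(u)$ is finite. We claim that
\begin{equation}\label{Wd}
|W_\del|\le C(E+\del A)\qquad\text{for }0<\del\le a .
\end{equation}

Let $x\in W_\del$. The disc $B(x,2\del)$ contains a subsegment $S$ of length $\del$ of some $S_y$. If $\nu$ is a unit normal to $S$, then the rectangle $\{\zeta+s\nu:\zeta\in S,\ |s|<\del\}$ lies in $B(x,3\del)\subset B'$. Almost every $\zeta\in S$ is a regular point of $u$. For such $\zeta$ the function $s\mapsto u(\zeta+s\nu)$ is continuous near $s=0$, and so by (\ref{low})
$$
b\le M-u(\zeta)\le\frac1{2\del}\int_{-\del}^{\del}\big(M-u(\zeta+s\nu)\big)\,ds+V(\zeta),
$$
where $V(\zeta)$ is the essential variation of this function on $(-\del,\del)$. By the slicing theorem for $BV$ functions \cite[Theorem 3.103]{AFP}, the integral of $V$ over $S$ is at most the $|Du|$-measure of the rectangle. Thus
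$$
b\del\le\frac1{2\del}\int_{B(x,3\del)}(M-u)+|Du|\big(B(x,3\del)\big).
$$
Integrating over $x\in W_\del$, we find
$$
b\del\,|W_\del|\le9\pi\del^2\Big(\frac1{2\del}\int_{B'}(M-u)+|Du|(B')\Big).
$$
Together with (\ref{depth}) this proves (\ref{Wd}).

Now (\ref{cordoba}), Lemma \ref{l_kak} and (\ref{Wd}) give
$$
E\ge\frac c{\log(1/\del)}-C\del A\qquad\text{for }0<\del\le\min\{a,\tfrac12\}.
$$
Take $\del=\del_0(2+A)^{-2}$. Then $\del A\log(1/\del)\le\del_0(\log(1/\del_0)+2)$. If the constant $\del_0$ is small enough, the second term on the right is therefore at most half of the first. This proves (\ref{area}).

It remains to compare the two measures of complexity. Let $u\in P^N_{\Om,M}$, and let $u$ coincide with the affine function $\lambda_i$ on $P_i\cap\Om$. If $\lambda_i$ is not constant, this set lies in the strip $\{0\le\lambda_i\le M\}$ of width $M/|\nabla\lambda_i|$. Hence $\int_{P_i\cap\Om}|\nabla u|\le C$. By convexity, $\pl P_i\cap\Om$ has length at most $C$, and the jumps of $u$ do not exceed $M$. So $A(u)\le CN$, which means that $\EE^*(CN)\le\EE(N)$.

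The lower bounds for $\EE$ and $\EE^*$ now follow from (\ref{area}), and the upper bounds from Theorem \ref{t1}. Theorem \ref{t2} is proved.

\subsection{Theorem \ref{t3}}

Let $u\in P^N_{\Om,M}$, and let $\del>0$ be small. Since the polytopes $P_i$ are convex, the points of $B'$ that lie within $\del$ of some $\pl P_i$ have measure at most $CN\del$.

For any other point $x\in W_\del$, the function $u$ is affine on $B(x,\del)$, and this ball meets $W$. By (\ref{depth}) and (\ref{low}) we get $M-u(x)\ge b-C\del\ge b/2$. By (\ref{depth}) again, such points have measure at most $CE$.

Hence $|W_\del|\le C(E+N\del)$. Lemma \ref{l_kak} with $\del=N^{-2}$ completes the proof.

\subsection{Theorem \ref{t4}}

Let $u$ be locally Lipschitz and satisfy SIC almost everywhere. The arguments that lead to (\ref{depth}), (\ref{Y}) and (\ref{low}) remain valid if ``regular point'' means a point where $u$ is differentiable and SIC holds. (The deletion made for $n=2$ is omitted.) In particular, $u$ is $C$-Lipschitz on $B'$.

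If $Y$ is empty, then $E\ge c$ by (\ref{Y}). Otherwise $u\le M-b$ at some point of $B(0,0.03R)$. Then $u\le M-b/2$ on a ball of radius $c$ contained in $B'$, and (\ref{depth}) again gives $E\ge c$.

Finally, let $u\in S_{\Om,M}$ be continuous in $\Om$. Almost every line parallel to a coordinate axis meets the singular set in a locally finite set. At the regular points $\nabla u$ is locally bounded in $\Om$, by (\ref{pointwise}). Hence $u\in W^{1,\infty}_{\rm loc}(\Om)$, and the first part applies. Theorem \ref{t4} is proved.

\end{document}
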